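\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{Expansion of generic Macdonald polynomials, inverse combinatorial
formula, and elliptic analogs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand Okounkov's generic Macdonald polynomials in the basis of
$BC_n$ interpolation Macdonald polynomials, which solves a problem he
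posed in 2000. Each coefficient is a finite sum of explicit products
times determinants. The formula comes from a description of the dual
basis which resembles the combinatorial formula, with $t$ replaced by
$q/t$ and the linear factors in the denominator. We also construct
generic elliptic interpolation functions and prove their symmetry,
specialization, and expansion.
\end{abstract}

\section{Introduction}

\subsection{The expansion problem}

\subsubsection{The polynomials $I_\mu$}

Throughout, partitions have at most $n$ parts. Let $q,t,s$ be
indeterminates and put
$$
\br{y}=y+y^{-1}\,,\qquad y_{ij}=s\,q^{j+1}t^{-i-1}\,,\qquad
[i,j]=\br{y_{ij}}\,.
$$
We call $[i,j]$ a \emph{node in row $i$}. A partition $\ka$ determines the
point $\boldsymbol{\ka}=([1,\ka_1],\dots,[n,\ka_n])$.

The interpolation Macdonald polynomial $I_\mu(x_1,\dots,x_n)$ of
\cite{Ok1} is symmetric, its top homogeneous component is the Macdonald
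polynomial $P_\mu(x;q,t)$, and
\begin{equation}\label{van}
I_\mu(\boldsymbol{\ka})=0\quad\textup{unless}\quad \mu\subset\ka\,.
\end{equation}
The $I_\mu$ form a basis of the symmetric polynomials over $\Q(q,t,s)$.

\subsubsection{The polynomials $I_U$}

Let $U=\{u_1,\dots,u_d\}$ be further variables. The \emph{generic
Macdonald polynomial} of \cite{Ok3} is the Bethe-type sum
\begin{equation}\label{IU}
I_U=\sum_{f:U\to\{1,\dots,n\}} R_f\prod_{u\in U}
\Big(x_{f(u)}+\br{u\,t^{-f(u)}}\Big)\,,
\end{equation}
where
$$
R_f=\prod_{f(u)<f(u')}\rho(u/u')\,,\qquad
\rho(v)=\frac{(1-qv)(1-tv/q)}{(1-v)(1-tv)}\,.
$$
Theorem 1 of \cite{Ok3} says that $I_U$ is symmetric in $x$. Theorem 2
says that if $U=\{-sq^jr^i\}_{(i,j)\in\la}$, then
$(1-rt)^{\ell(\la)-1}I_U$ tends to a nonzero multiple of $I_\la$ as
$r\to t^{-1}$. Thus the coefficients in
\begin{equation}\label{exp}
I_U=\sum_{|\mu|\le d} c_\mu(U)\,I_\mu
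\end{equation}
are determined in \cite{Ok3} in these special limits. Finding them for
arbitrary $U$ is the open problem stated at the end of the introduction
to that paper. Our main result is its solution.

\subsection{Formula for the coefficients}

\subsubsection{Patterns and their weights}

A \emph{pattern} $M$ on $\mu$ is a sequence of partitions
$$
\mu^{(k)}=\big(\mu^{(k)}_k,\dots,\mu^{(k)}_n\big)\,,\qquad k=1,\dots,n\,,
$$
such that $\mu^{(1)}=\mu$ and $\mu^{(k+1)}_i\le\mu^{(k)}_i$ for $i>k$.
Parts with index $n+1$ are zero by convention. To $M$ we attach the sets
of nodes
$$
A_k=\Big\{[i,j]\;:\;k\le i\le n\,,\ \
\mu^{(k+1)}_{i+1}\le j\le\mu^{(k)}_i\Big\}\,,\qquad k=1,\dots,n\,,
$$
and the weight $\Phi_M=\prod_{k<n}\phi_{\mu^{(k)}\mu^{(k+1)}}$. Here, for
$\la=(\la_k,\dots,\la_n)$ and $\nu=(\nu_{k+1},\dots,\nu_n)$,
\begin{equation}\label{phi}
\phi_{\la\nu}=
\prod_{k<i\le j\le n}\frac{(qw_j/tw_i)_{\theta_j}}{(qw_j/w_i)_{\theta_j}}
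\prod_{k\le i<j\le n}\frac{(tw_j/y_i)_{\theta_j}}{(w_j/y_i)_{\theta_j}}\,,
\end{equation}
where $y_i=y_{i,\la_i}$, $w_j=y_{j,\nu_j}$, $\theta_j=\la_j-\nu_j$, and
$(u)_\theta=\prod_{r=0}^{\theta-1}(1-q^ru)$. The parameter $s$ cancels, so
that $\Phi_M\in\Q(q,t)$.

\subsubsection{The expansion}

For two finite multisets $A$ and $B$ define $h_r(A/B)$ by
$$
\sum_{r\in\Z} h_r(A/B)\,z^r=\frac{\prod_{b\in B}(1-bz)}{\prod_{a\in A}(1-az)}\,,
$$
with $h_r=0$ for $r<0$. Given $f$, let
$B_k=\{-\br{ut^{-k}}:f(u)=k\}$. We prove in Theorem \ref{t2} that
\begin{equation}\label{main}
c_\mu(U)=\sum_{f}\sum_{M}R_f\,\Phi_M\,
\det\Big[h_{|B_k|-|A_k|+n-l+1}(A_k/B_k)\Big]_{k,l=1}^n\,,
\end{equation}
where $f$ is as in \eqref{IU} and $M$ runs over the patterns on $\mu$.

Each determinant is homogeneous of degree $d-|\mu|$ in the elements of
the $A_k$ and $B_k$. Hence every summand is a Laurent polynomial in $s$,
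is free of $s$ if $|\mu|=d$, and is zero if $|\mu|>d$. No term of
\eqref{exp} is missing: the functions $c_\mu(U)$ with $|\mu|\le d$ are
linearly independent, see Proposition \ref{p2}.

\subsubsection{Inverse combinatorial formula}

Formula \eqref{main} is deduced from a description of the basis dual to
$\{I_\mu\}$. Put
\begin{equation}\label{dual}
I^\vee_\mu=\sum_M\Phi_M\prod_{k=1}^n\prod_{a\in A_k}\frac1{x_k-a}\,.
\end{equation}
By Theorem \ref{t1}, the coefficient of $I_\mu$ in a symmetric
polynomial $P$ equals
\begin{equation}\label{res}
\Res\; P\,I_\mu^\vee\,\prod_{i<j}(x_i-x_j)\,.
\end{equation}
Here $\Res$ is the sum of all finite residues in each variable or,
equivalently, the coefficient of $(x_1\cdots x_n)^{-1}$ in the expansion
at infinity.

For example, if $n=2$ then
$$
I^\vee_{(1,1)}=
\frac{\dfrac1{x_2-[2,1]}+\dfrac{t-q}{1-qt}\,\dfrac1{x_1-[1,0]}}
{(x_1-[1,1])(x_1-[2,0])(x_1-[2,1])(x_2-[2,0])}\,,
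$$
and for $d=2$ this gives
$$
c_{(1,1)}=\rho(u_1/u_2)+\rho(u_2/u_1)-\frac{(1+q)(1-t)}{1-qt}\,.
$$

The difficulty is to show that the residues in \eqref{res} cancel away
from the points $\boldsymbol{\ka}$ with $\ka\subset\mu$. We do this in
Section \ref{s2}, by means of a Pieri rule which comes from the Cauchy
determinant. Section \ref{s3} then proves \eqref{res} and \eqref{main}.

\subsection{Elliptic analogs}

The polynomials $I_\mu$ are limits of the elliptic interpolation functions
of Rains \cite{R2} and Coskun and Gustafson \cite{CG}. In Section \ref{s4}
we introduce a generic elliptic function $\Theta_V$, of which $I_U$ is a
limit. We show that it is symmetric (Theorem \ref{t3}) and that it
specializes to all elliptic interpolation functions (Theorem \ref{t4}).
This extends both theorems of \cite{Ok3} and gives a direct proof of the
elliptic combinatorial formula. In Section \ref{s5} we solve the expansion
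problem at this level as well (Theorem \ref{t5}).

\subsection{Earlier work}

The top degree part of $I_U$ is, up to normalization, the kernel function
of \cite{FHSSY}. It is shown there that its coefficients, our $c_\mu$ with
$|\mu|=d$, are images of Macdonald polynomials in the commutative shuffle
algebra of \cite{FHHSY}. These coefficients are therefore made explicit by
the inverse Pieri formula of Lassalle and Schlosser \cite{LS}; see
\cite{BHMPS,HKOY} for other formulas at this level. What is new in
\eqref{main} is the range $|\mu|<d$.

One can always expand a polynomial by Newton interpolation, and Rains
\cite{R1} inverted the relevant matrix $I_\mu(\boldsymbol{\ka})$. The
entries of the inverse are, however, again expressed through values of
interpolation polynomials, and the resulting terms have poles in $s$ which
cancel only in the sum. Formula \eqref{main} has neither drawback.

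The weights \eqref{phi} arise from Macdonald's branching coefficients
\cite[Chapter VI]{M} by analytic continuation and the substitution
$t\mapsto q/t$. Both devices come from the work of Shiraishi \cite{S} and
Noumi and Shiraishi \cite{NS} on ordinary Macdonald polynomials.
Lemmas \ref{l2} and \ref{l3} below are kernel identities of a known kind,
and deriving such identities from Cauchy determinants is also known, see
\cite{KN,KMN,R3}. We prove them for completeness. Our Pieri rules are
transposes of those in \cite{Ok1,R2}, but do not rely on them. The
branching rule for elliptic interpolation functions is in \cite{CG,R2},
and the method of Section \ref{s4} is that of \cite{Ok3}. We have not found
\eqref{main}, \eqref{dual}, or the function $\Theta_V$ in the literature.

The sum \eqref{main} is not free of cancellations. We do not know whether
$c_\mu$ for $|\mu|<d$ can be written as a single symmetrization in the
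manner of \cite{BHMPS}.

\section{The functionals $\cL_\la$}\label{s2}

\subsection{Definition}

We need the functional \eqref{res} for all $\la\in\Z^n$. Write
$\bar\la=(\la_2,\dots,\la_n)$. For $\nu=(\nu_2,\dots,\nu_n)\in\Z^{n-1}$
define $\phi_{\la\nu}$ by \eqref{phi} if $\nu\le\bar\la$ componentwise, and
set $\phi_{\la\nu}=0$ otherwise. The denominators in \eqref{phi} never
vanish. The numerator with $i=j-1$ in the second product shows that
\begin{equation}\label{zero}
\phi_{\la\nu}=0\quad\textup{if}\quad \nu_j\le\la_{j-1}<\la_j
\quad\textup{for some }j\ge2\,.
\end{equation}
Put
$$
\omega_{\la\nu}(x)=\prod_{i=1}^n\ \prod_{j=\nu_{i+1}}^{\la_i}
\frac1{x-[i,j]}\,,
$$
with the usual convention $\prod_{j=a}^b=1\big/\prod_{j=b+1}^{a-1}$ for
$b<a$. For a symmetric polynomial $P$ define recursively
\begin{equation}\label{rec}
\cL_\la(P)=\sum_\nu\phi_{\la\nu}\,\Res_x\,\omega_{\la\nu}(x)\,
\cL'_\nu\Big(P(x,x_2,\dots,x_n)\prod_{j\ge2}(x-x_j)\Big)\,.
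\end{equation}
The sum is over partitions $\nu$. The prime denotes the same construction
for the rows $2,\dots,n$ and the variables $x_2,\dots,x_n$, and with no
variables $\cL$ is the identity. If $\mu$ is a partition, then $\cL_\mu(P)$
is the residue \eqref{res}.

All poles in \eqref{rec} are simple, so
$$
\cL_\la(P)=\sum_p C_\la(p)\,P(p)\,,
$$
where $p$ runs over finitely many sets of $n$ distinct nodes. The numbers
$C_\la(p)$ are unique because symmetric polynomials separate such sets.
Counting the total degree at infinity, we also find that
\begin{equation}\label{deg}
\cL_\la(P)=0\quad\textup{if}\quad\deg P<|\la|\,.
\end{equation}

\subsection{Two identities}

We identify a set $J$ of indices with its indicator vector, and write
$q^Jy=(q^{J_i}y_i)$. Put
$$
\pi_J(y)=\prod_{\substack{i<j\\ i\notin J,\ j\in J}}
\frac{(1-ty_j/qy_i)(1-y_j/ty_i)}{(1-y_j/qy_i)(1-y_j/y_i)}\,.
$$
For $y=(y_1,\dots,y_n)$ and $w=(w_2,\dots,w_n)$ consider the Cauchy
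determinant whose first column consists of ones:
$$
D(y,w)=\det\Big[\,1\ \Big|\ \frac1{y_i-w_k}\Big]=
\pm\frac{\prod_{i<j}(y_i-y_j)\prod_{k<l}(w_k-w_l)}{\prod_{i,k}(y_i-w_k)}\,.
$$
Let $\phi(y,w)$ be the expression \eqref{phi} with $k=1$, in which the $y_i$
are now indeterminates and $w_j=q^{-\theta_j}y_j$. As before, it is zero if
some $\theta_j<0$.

\begin{Lemma}\label{l1}
If all $\theta_j\ge0$, then for $J\subset\{1,\dots,n\}$ and
$K\subset\{2,\dots,n\}$
\begin{align*}
\pi_J(y)\,\phi(q^{-J}y,w)&=\phi(y,w)\,\frac{D(t^{-J}y,w)}{D(y,w)}\,,\\
\pi_K(q^Kw)\,\phi(y,q^Kw)&=t^{|K|}\,\phi(y,w)\,\frac{D(y,t^Kw)}{D(y,w)}\,.
\end{align*}
The ratios of determinants are computed first and specialized afterwards.
\end{Lemma}

\begin{proof}
The two ratios of determinants are
\begin{gather*}
t^{\binom{|J|}2}\prod_{i\in J,\,j\notin J}\frac{y_i-ty_j}{y_i-y_j}
\prod_{i\in J,\,k}\frac{y_i-w_k}{y_i-tw_k}\,,\\
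t^{\binom{|K|}2}\prod_{k\in K,\,l\notin K}\frac{tw_k-w_l}{w_k-w_l}
\prod_{k\in K,\,i}\frac{y_i-w_k}{y_i-tw_k}\,.
\end{gather*}
If $\theta_j=0$ for some $j$ in $J$ or $K$, both sides of the corresponding
identity vanish. Otherwise write
$$
\phi(y,w)=\prod_{1<i\le j}\frac{F_1(w_j/w_i)}{F_1(y_j/w_i)}
\prod_{i<j}\frac{F_2(w_j/y_i)}{F_2(y_j/y_i)}\,,
$$
where $F_1(u)=(qu/t)_\infty/(qu)_\infty$ and
$F_2(u)=(tu)_\infty/(u)_\infty$, so that
$$
\frac{F_1(u/q)}{F_1(u)}=\frac{1-u/t}{1-u}\,,\qquad
\frac{F_2(qu)}{F_2(u)}=\frac{1-u}{1-tu}\,.
$$

Divide the left-hand side of the first identity by $\phi(y,w)$. A pair
$y_i,w_k$ with $i\in J$ contributes $(y_i-w_k)/(y_i-tw_k)$, times $t$ if
$k\le i$. A pair $i\in J$, $j\notin J$ contributes $(y_i-ty_j)/(y_i-y_j)$,
times $t^{-1}$ if $j<i$; in that case the factor of $\pi_J$ is included.
The total power of $t$ is $\binom{|J|}2$.

In the second identity, a pair $y_i,w_k$ with $k\in K$ contributes the same
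factor as above. A pair $k\in K$, $l\notin K$ contributes
$(tw_k-w_l)/(w_k-w_l)$, times $t^{-1}$ if $k<l$. The total power of $t$ is
$|K|+\binom{|K|}2$.
\end{proof}

\begin{Lemma}\label{l2}
For independent variables $y,w,x,z$ we have
\begin{multline*}
\sum_J(-1)^{|J|}D(t^{-J}y,w)\prod_{i\in J}(x-\br{y_i})
\prod_{i\notin J}(z-\br{y_i})=\\
(z-x)\sum_K(-t)^{|K|}D(y,t^Kw)\prod_{k\in K}(x-\br{tw_k})
\prod_{k\notin K}(z-\br{w_k})\,.
\end{multline*}
\end{Lemma}

\begin{proof}
By linearity in the rows, the left-hand side is a determinant with constant
first column $z-x$ and remaining entries
$$
\frac{z-\br{y_i}}{y_i-w_k}-\frac{x-\br{y_i}}{y_i/t-w_k}=
\frac{z-\br{w_k}}{y_i-w_k}-t\,\frac{x-\br{tw_k}}{y_i-tw_k}+t-1\,.
$$
The equality follows from $\br y-\br w=(y-w)(1-1/yw)$. Remove the summand
$t-1$ using the first column, and expand by linearity in the columns.
\end{proof}

\subsection{Pieri rule and cancellation of residues}

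\begin{Proposition}\label{p1}
Let $\la\in\Z^n$ and $y_i=y_{i,\la_i}$.
\begin{enumerate}
\item[\textup{(a)}] For every symmetric polynomial $P$,
$$
\cL_\la\Big(P\prod_i(z-x_i)\Big)=\sum_J(-1)^{|J|}\pi_J(y)
\prod_{i\notin J}(z-\br{y_i})\;\cL_{\la-J}(P)\,.
$$
\item[\textup{(b)}] If $\la$ is not a partition, then $\cL_\la=0$.
\item[\textup{(c)}] If $C_\la(p)\ne0$, then $p=\boldsymbol{\ka}$ for some
partition $\ka\subset\la$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The case $n=1$ is immediate. Let $n\ge2$ and assume all three statements
for $\cL'$.

(a) By (b) for $\cL'$, we may let $\nu$ in \eqref{rec} run over
$\Z^{n-1}$. Expand both sides by \eqref{rec}, apply (a) for $\cL'$ on the
left, and collect the terms containing $\cL'_\ka$. With $w_k=y_{k,\ka_k}$
we have
$$
\omega_{\la,\ka+K}=\omega_{\la\ka}\prod_{k\in K}(x-\br{tw_k})\,,\qquad
\omega_{\la-J,\ka}=\omega_{\la\ka}\prod_{i\in J}(x-\br{y_i})\,.
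$$
So it suffices to check that
\begin{multline*}
(z-x)\sum_K(-1)^{|K|}\pi_K(q^Kw)\,\phi(y,q^Kw)
\prod_{k\in K}(x-\br{tw_k})\prod_{k\notin K}(z-\br{w_k})=\\
\sum_J(-1)^{|J|}\pi_J(y)\,\phi(q^{-J}y,w)
\prod_{i\in J}(x-\br{y_i})\prod_{i\notin J}(z-\br{y_i})\,.
\end{multline*}
All terms vanish unless $\ka\le\bar\la$. If $\ka\le\bar\la$, the identity
holds for indeterminate $y_i$ by Lemmas \ref{l1} and \ref{l2}, and each of
its terms is regular at $y_i=y_{i,\la_i}$.

(b) If $\bar\la$ is not a partition, then either no partition $\nu$
satisfies $\nu\le\bar\la$, or $\la_{j-1}<\la_j$ for some $j\ge3$ and
\eqref{zero} applies to every such $\nu$. In both cases $\cL_\la=0$.

Now let $\bar\la$ be a partition and $\la_1<\la_2$. We use induction on
$|\bar\la|$. Consider a term of (a) with $J\not\subset\{1\}$. If $\la-J$ is
not a partition, the term vanishes by induction or by the previous
paragraph. If $\la-J$ is a partition, then $\la_1=\la_2-1$, $1\notin J$, and
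$2\in J$. In this case $ty_2=qy_1$ and $\pi_J(y)=0$. Therefore
\begin{equation}\label{line}
\cL_\la\Big(P\prod_i(z-x_i)\Big)=
\Big((z-\br{y_1})\,\cL_\la(P)-\cL_{\la-\{1\}}(P)\Big)
\prod_{i\ge2}(z-\br{y_i})\,.
\end{equation}
In particular, $\cL_\la=0$ implies $\cL_{\la-\{1\}}=0$, and we may assume
that $\la_1=\la_2-1$.

Suppose that $C_\la(p)\ne0$. Setting $z=\br{y_i}$ in \eqref{line}, we see
that $p$ contains $[i,\la_i]$ for every $i\ge2$. On the other hand, by
\eqref{zero} only terms with $\nu_2=\la_2$ occur in \eqref{rec}, and for
them $\omega_{\la\nu}$ has no poles in row $1$. By (c) for $\cL'$, the set
$p$ thus consists of the nodes $[i,\ka_i]$, $i\ge2$, for a partition
$\ka\subset\nu$, and one more node $[r,j']$ with $r\ge2$ and
$\nu_{r+1}\le j'\le\la_r$. Comparing the two descriptions gives
$\ka_i=\nu_i=\la_i$ for $i\ne r$, and so
\begin{equation}\label{bad}
p=\big\{[r,j],[2,\la_2],\dots,[n,\la_n]\big\}\,,\qquad
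r\ge2\,,\quad\la_{r+1}\le j<\la_r\,.
\end{equation}
There are exactly $\la_2$ sets of this form, so $\la_2\ge1$. The function
$x_1+\dots+x_n$ takes distinct values on them. Hence some polynomial $P$ of
degree $\la_2-1$ in this function vanishes on all of them except $p$, and
$P(p)\neq0$. Since $|\la|\ge2\la_2-1>\deg P$, \eqref{deg} gives
$C_\la(p)=0$, a contradiction.

(c) By (b), $\la$ is a partition. We use induction on $|\la|$. If
$p\ne\boldsymbol{\la}$, choose $i$ such that $\br{y_i}\notin p$, set
$z=\br{y_i}$ in (a), and compare the coefficients of $P(p)$. The left-hand
side gives a nonzero multiple of $C_\la(p)$, while on the right the term
$J=\emptyset$ vanishes. So $C_{\la-J}(p)\ne0$ for some $J\ne\emptyset$, and
$\la-J$ is a partition by (b).
\end{proof}

\section{Expansion in interpolation Macdonald polynomials}\label{s3}

\subsection{The dual basis}

\begin{Theorem}\label{t1}
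For all partitions $\la,\mu$ we have $\cL_\mu(I_\la)=\delta_{\la\mu}$.
In other words, \eqref{res} is the coefficient of $I_\mu$ in the symmetric
polynomial $P$.
\end{Theorem}

\begin{proof}
If $\la\not\subset\mu$, then $\cL_\mu(I_\la)=0$ by \eqref{van} and
Proposition \ref{p1}(c). If $\la\subsetneq\mu$, it is zero by \eqref{deg}.

For $\la=\mu$ only the top degree terms contribute. Put
$a_k=|\mu^{(k)}|-|\mu^{(k+1)}|$, so that $|A_k|=a_k+n-k+1$. The
contribution of a pattern $M$ is $\Phi_M$ times the coefficient of $x^a$ in
$$
P_\mu(x;q,t)\prod_{i<j}(1-x_j/x_i)\,.
$$
Here $x^\mu$ has coefficient $1$, and all other exponents are smaller than
$\mu$ in the dominance order. But
$$
a_1+\dots+a_k=|\mu|-|\mu^{(k+1)}|\ge\mu_1+\dots+\mu_k\,,
$$
with equality for all $k$ only for the pattern $\mu^{(k)}_i=\mu_i$. That
pattern has weight $1$.
\end{proof}

\subsection{The coefficients $c_\mu(U)$}

\begin{Theorem}\label{t2}
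For all $n$, $d$, and $\mu$, the coefficient of $I_\mu$ in $I_U$ is given
by \eqref{main}.
\end{Theorem}

\begin{proof}
Since $I_U$ is symmetric, Theorem \ref{t1} applies to it. We have
$$
I_U=\sum_fR_f\prod_{k=1}^n\prod_{b\in B_k}(x_k-b)\,,\qquad
\prod_{i<j}(x_i-x_j)=\det\big[x_k^{n-l}\big]\,.
$$
For fixed $f$ and $M$, the residue in $x_k$ can be taken inside the $k$th
row of the determinant. It remains to note that
\[
\Res_x\;x^{n-l}\,\frac{\prod_{b\in B}(x-b)}{\prod_{a\in A}(x-a)}
=h_{|B|-|A|+n-l+1}(A/B)\,.\qedhere
\]
\end{proof}

\begin{Proposition}\label{p2}
The functions $c_\mu(U)$, $|\mu|\le d$, are linearly independent over
$\Q(q,t,s)$.
\end{Proposition}

\begin{proof}
Suppose that $\cL=\sum_{|\mu|\le d} a_\mu\cL_\mu$ annihilates $I_U$
identically in $U$. Since $\rho(0)=\rho(\infty)=1$,
$$
\lim_{u_1\to0}u_1I_U=(t+\dots+t^n)\,I_{U\setminus\{u_1\}}\,.
$$
So $\cL$ annihilates the generic polynomials of all degrees at most $d$.
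By Theorem 2 of \cite{Ok3} it annihilates every $I_\mu$ with $|\mu|\le d$,
that is, $a_\mu=0$.
\end{proof}

\section{Generic elliptic functions}\label{s4}

\subsection{Definition}

Let $\vt$ be the odd Jacobi theta function. It has simple zeros on
$\Lambda=\Z+\Z\tau$ and satisfies
$$
\vt(z+1)=-\vt(z)\,,\qquad \vt(z+\tau)=-e^{-\pi i\tau-2\pi iz}\,\vt(z)\,.
$$
We abbreviate $\vt(y\pm z)=\vt(y+z)\vt(y-z)$. From now on the notation is
additive and all parameters are generic complex numbers. The roles of $q$
and $t$ are played by $\al$ and $\be$. The function
$$
\varrho(v)=\frac{\vt(v+\al)\,\vt(v+\be-\al)}{\vt(v)\,\vt(v+\be)}
$$
is elliptic and satisfies $\varrho(v)=\varrho(-v-\be)$. Take one more
parameter $c$, write $c_k=c-k\be$, and put
\begin{gather*}
g_k(v)=\frac{\vt(v+c_k\pm z_k)}{\vt(2v+c_k)\,\vt(2v+c_{k+1})}
\prod_{i<k}\vt(v-\be\pm z_i)\prod_{i>k}\vt(v\pm z_i)\,,\\
R_{kl}(v,u)=R_{lk}(u,v)=
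\begin{cases}\varrho(v-u)\,,&k<l\,,\\
\varrho(v+u+c_{k+1})\,,&k=l\,.\end{cases}
\end{gather*}
For $V=\{v_1,\dots,v_d\}$ we define
\begin{equation}\label{Theta}
\Theta_V(z_1,\dots,z_n)=\sum_{f:V\to\{1,\dots,n\}}\ \prod_{v\in V}g_{f(v)}(v)
\prod_{\{v,u\}\subset V}R_{f(v)f(u)}(v,u)\,,
\end{equation}
where the last product is over two-element subsets.

The factors $R_{kk}$ are invisible in \eqref{IU}. Indeed, replace $\vt(z)$ by
its limit $\sin\pi z$, shift all $v$ by $L$ and $c$ by $-L$, and let
$\operatorname{Im}L\to+\infty$. Then $R_{kk}\to1$, and $\Theta_V$, suitably
rescaled, tends to $I_U$ with $q=e^{2\pi i\al}$, $t=e^{2\pi i\be}$,
$x_k=2\cos2\pi z_k$, and $u=-e^{2\pi i(v+c)}$.

\subsection{Symmetry}

\begin{Theorem}\label{t3}
The function $\Theta_V$ is symmetric in $z_1,\dots,z_n$.
\end{Theorem}

\begin{proof}
Fix $k$, the set $f^{-1}(\{k,k+1\})$, and the values of $f$ outside this
set. Up to a factor symmetric in $z_k,z_{k+1}$, the corresponding part of
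\eqref{Theta} is a function of the same form with $n=2$ and with $c_{k-1}$
in place of $c$. So let $n=2$. We show by induction on $d$ that
$$
\Xi=\Theta_V(z_1,z_2)-\Theta_V(z_2,z_1)
$$
vanishes, the case $d=0$ being trivial.

Both $g_1$ and $g_2$ have period $1$ in $v$ and in $c$. Both are multiplied
by $e^{4\pi i(2v+\tau+c_2)}$ when $v\mapsto v+\tau$, and by
$e^{2\pi i(2v-\be)}$ when $c\mapsto c+\tau$. A nonzero entire function of
$v$ with this behavior would have $-4$ zeros modulo $\Lambda$. Hence it
suffices to show that $\Xi$ has no poles. By quasi-periodicity we need to
examine only the divisors
$$
v'-v=0\,,\quad v'-v=\be\,,\quad 2v+c_k=0\,,\quad v+v'+c_k=0\,,
\qquad k=1,2,3\,,
$$
where $v,v'\in V$ are distinct. The poles along them are at most simple.

Put $\bar v=-v-c_2$. Directly from the definitions,
$$
g_2(\bar v)=g_1(v)\,,\qquad R_{2l}(\bar v,u)=R_{1l}(v,u)\,,\quad l=1,2\,.
$$
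So $\Theta_V$ is invariant under each reflection $v\mapsto\bar v$, as well as
under permutations of $V$. It therefore has no simple pole on the mirrors
$v=v'$, $2v+c_2=0$, and $v+v'+c_2=0$. Each remaining divisor is equivalent
under these symmetries to one of the following two.

On $v'=v+\be$, only the terms with $f(v)=1$ and $f(v')=2$ are singular.
The numerator of $g_1(v)g_2(v')$ becomes
$\prod_{i=1,2}\vt(v\pm z_i)\,\vt(v+c_1\pm z_i)$, and
$$
R_{1l}(v,u)\,R_{2l}(v',u)=\varrho(v-u)\,\varrho(v+u+c_2)
$$
for both values of $l$. So the residue of $\Theta_V$ is a symmetric
multiple of $\Theta_{V\setminus\{v,v'\}}$.

On $2v+c_1=0$, only the terms with $f(v)=1$ are singular. The numerator of
$g_1(v)$ becomes $\vt(v\pm z_1)\,\vt(v\pm z_2)$, and
$R_{1l}(v,u)=\varrho(v-u)$ for both values of $l$. So the residue is a
symmetric multiple of $\Theta_{V\setminus\{v\}}$.

By induction, $\Xi$ is regular in both cases.
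\end{proof}

\subsection{Specialization to interpolation theta functions}

Let $\cT_m$ be the $n$th symmetric power of the space spanned by the
products $\prod_{r=1}^m\vt(\zeta_r\pm z)$. Its dimension is the number of
partitions $\la\subset m^n$. Theorem \ref{t3} shows that
$\Theta_V\in\cT_d$. Choose parameters $a,\ga$ and put
$$
y_{ij}=a+j\al-i\be\,,\qquad
\mathbf a_\ka=(y_{i,\ka_i})_{i=1}^n\,,\qquad
\mathbf b_\ka=(y_{i,\ka_i}+\ga)_{i=1}^n\,.
$$
Following \cite{R2}, an \emph{interpolation theta function} of index
$\la\subset m^n$ is a nonzero $T_\la\in\cT_m$ such that, for
$\ka\subset m^n$,
\begin{equation}\label{van2}
T_\la(\mathbf a_\ka)=0\ \textup{ unless }\la\subset\ka\,,\qquad
T_\la(\mathbf b_\ka)=0\ \textup{ unless }\ka\subset\la\,.
\end{equation}
Clearly, $T_\emptyset=\prod_{j=1}^m\prod_k\vt(y_{1j}+\ga\pm z_k)$ is such a
function. The elliptic interpolation functions are the ratios
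$T_\la/T_\emptyset$.

\begin{Theorem}\label{t4}
Let $\emptyset\ne\la\subset m^n$. Put $c=\be-\al-\ga$ and
$V=\{a+\ga+j\al-i\be'\}_{(i,j)\in\la}$. Then
\begin{equation}\label{spec}
T_\la=\frac{T_\emptyset}{\prod_{(i,j)\in\la}\prod_k\vt(y_{ij}+\ga\pm z_k)}\,
\lim_{\be'\to\be}(\be'-\be)^{\ell(\la)-1}\,\Theta_V
\end{equation}
is an interpolation theta function of index $\la$. Moreover,
$T_\la(\mathbf a_\la)$ and $T_\la(\mathbf b_\la)$ are nonzero, and
\eqref{van2} determines $T_\la$ up to a factor.
\end{Theorem}

\begin{proof}
The factors $R_{kk}$ and the denominators of the $g_k$ stay finite and
nonzero. The order of a term at $\be'=\be$ thus depends only on the
positions of the zeros and poles of $\varrho$, which are the same as for
$\rho$. So Propositions 1 and 2 of \cite{Ok3} apply. They say that the term
of $f$ has a finite limit, and that this limit is nonzero exactly when $f$
is a reverse tableau, that is, when $f$ decreases weakly along rows and
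strictly down columns.

The dependence on $z_k$ telescopes in each column. The right-hand side of
\eqref{spec} becomes a sum over reverse tableaux of nonzero constants times
$\prod_{j=1}^m\prod_{k=1}^n\eta_{jk}$, where
$$
\eta_{jk}=\begin{cases}
\vt(y_{i+k-1,j-1}\pm z_k)\,,&\textup{if }f(i,j)=k\,,\\
\vt(y_{h+1,j}+\ga\pm z_k)\,,&\textup{if column $j$ does not contain $k$}\,,
\end{cases}
$$
and $h$ is the number of entries larger than $k$ in column $j$. By Theorem
\ref{t3} this sum lies in $\cT_m$.

For the first condition in \eqref{van2} we argue as in
\cite[Lemma 4.1]{Ok2}. Put $z_k=y_{k,\ka_k}$, and $f=0$ outside $\la$. The
term of $f$ is nonzero exactly when $f(1,\ka_k+1)\ne k$ for all $k$. By
descending induction on $k$, this means $f(1,\ka_k+1)<k$ for all $k$. Since
$f(1,j)\ge\la'_j$, we get $\la\subset\ka$. For $\ka=\la$ exactly one tableau
survives, namely $f(i,j)=\la'_j-i+1$.

For the second condition use the symmetry to put
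$z_{n+1-r}=y_{r,\ka_r}+\ga$. The term of $f$ vanishes exactly when, for some
$r$ with $\ka_r>0$, column $\ka_r$ contains all the numbers larger than
$n+1-r$ but not $n+1-r$ itself. By induction on $r$, a nonzero term has
$f(r,\ka_r)=n+1-r$ whenever $\ka_r>0$. Hence $\ka\subset\la$, and for
$\ka=\la$ only $f(i,j)=n+1-i$ survives.

By triangularity, the functions $T_\mu$ just constructed form a basis of
$\cT_m$. A function satisfying \eqref{van2} lies both in the span of the
$T_\mu$ with $\mu\supset\la$ and in the span of those with
$\mu\subset\la$. This proves uniqueness.
\end{proof}

\section{Expansion in interpolation theta functions}\label{s5}

\subsection{Definition of the functionals}

We keep the notation $y_i=y_{i,\la_i}$, $w_j=y_{j,\nu_j}$. Define
$\phi_{\la\nu}$ and $\pi_J$ as before, with each factor
$1-(\textup{monomial})$ replaced by $\vt$ of the corresponding linear form.
For instance, $1-qw_j/tw_i$ becomes $\vt(\al-\be+w_j-w_i)$.

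Fix a nonzero meromorphic solution of $\Gamma(u+\al)=\vt(u)\Gamma(u)$. Only
the finite products $\Gamma(u+k\al)/\Gamma(u)$ will enter the ratios in
Theorem \ref{t5}. Put
\begin{gather*}
G(u)=\frac{\Gamma(u)}{\Gamma(u+\be)}\,,\qquad
H(u)=\vt(u+\be-\al)\,\frac{\Gamma(u+2\be-\al)}{\Gamma(u)}\,,\\
S_\ga(y,w)=\prod_k\vt(2w_k+\ga+\be-\al)\prod_{k<l}H(w_k+w_l+\ga)
\prod_{i,k}G(y_i+w_k+\ga)\,,
\end{gather*}
and, for $m\in\Z$,
\begin{equation}\label{om}
\omega^{m,\ga}_{\la\nu}(z)=
\frac{\vt(2z)\,\prod_{i=2}^n\prod_{j=\nu_i}^{\la_i-1}\vt(y_{ij}+\ga\pm z)}
{\prod_{i=1}^n\prod_{j=\nu_{i+1}}^{\la_i}\vt(y_{ij}\pm z)\;
\prod_{j=\la_1}^m\vt(y_{1j}+\ga\pm z)}\,.
\end{equation}
For a symmetric entire function $P$ and $\la\in\Z^n$ define
\begin{multline}\label{rec2}
\cL^{m,\ga}_\la(P)=\sum_\nu\phi_{\la\nu}\,S_\ga(y,w)\,
\Res_z\,\omega^{m,\ga}_{\la\nu}(z)\\
\times{\cL'}^{\,m+1,\ga+\be-\al}_\nu
\Big(P(z,z_2,\dots,z_n)\prod_{j\ge2}\vt(z\pm z_j)\Big)\,.
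\end{multline}
The sum is over partitions, and $\Res$ is the sum of the residues at the
nodes $y_{ij}$. In $\cL'$, row $2$ takes the place of row $1$. This
functional is again a finite combination of evaluations at sets of $n$
distinct nodes. Two more properties follow from \eqref{om}.

\begin{enumerate}
\item[(i)] Increasing $m$ by $1$ amounts to dividing $P$ by
$\prod_k\vt(y_{1,m+1}+\ga\pm z_k)$, which does not vanish at the nodes.
\item[(ii)] If $P\in\cT_m$, then each term of the unwound recursion is an
odd elliptic function of each $z_k$. So $\Res$ in $z_k$ equals minus the sum
of the residues at the poles coming from the last product in the
denominator of \eqref{om}, taken modulo $\Lambda$ and sign.
\end{enumerate}

\subsection{Pieri rule and cancellation of residues}

Let $D=D^+D^-$, where
$$
D^{\pm}(Y,W)=\frac{\prod_{i<j}\vt(Y_i\pm Y_j)\prod_{k<l}\vt(W_k\pm W_l)}
{\prod_{i,k}\vt(Y_i\pm W_k)}
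$$
and, in this formula only, $\pm$ stands for a single choice of sign. The
ranges are $1\le i,j\le n$ and $2\le k,l\le n$. Put
$$
E(Y)=\vt(Y-\ga/2\pm\zeta)\,\vt(Y+\ga/2\pm z)
$$
and consider the difference operators
\begin{align*}
L_Y\,g&=\sum_{\ep=\pm1}\frac{E(\ep Y)}{\vt(2\ep Y)}\;g(Y+\ep\be/2)\,,\\
L^*_W\,g&=\sum_{\ep=\pm1}\frac{E(\ep W-\be/2)}{\vt(2\ep W)}\;g(W-\ep\be/2)\,.
\end{align*}

\begin{Lemma}\label{l3}
We have
$L_{Y_1}\cdots L_{Y_n}D=-\vt(\ga)\,\vt(\zeta\pm z)\,L^*_{W_2}\cdots L^*_{W_n}D$.
\end{Lemma}

\begin{proof}
The Cauchy determinant in the variables $\wp(Y_i)$, $\wp(W_k)$ shows that
$D$ is a constant multiple of $\det[\,1\mid\chi(Y_i,W_k)]$, where
$$
\chi(Y,W)=\frac{\vt(Y)^2}{\vt(Y\pm W)\,\vt(W)^2}\,.
$$
The functions $L_Y1$ and $L_Y\chi-L^*_W\chi$ are even and elliptic in $Y$.
Being even, they have no simple poles at the half-periods. At $Y=W-\be/2$,
both $L_Y\chi$ and $L^*_W\chi$ have residue
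$$
\frac{E(W-\be/2)}{\vt'(0)\,\vt(2W)\,\vt(2W-\be)}\,.
$$
The other possible poles are obtained from this one by changing the signs
of $Y$ and $W$, and $L_Y\chi-L^*_W\chi$ is even in $W$ as well. So both
functions are independent of $Y$. Setting $Y=\zeta+\ga/2$ gives
$L_Y1=-\vt(\ga)\,\vt(\zeta\pm z)$. We finish by row and column operations as
in Lemma \ref{l2}.
\end{proof}

Put
$$
\sigma_J(y,\ga)=\frac{(-1)^{|J|}}{\prod_i\vt(2y_i+\ga)}
\prod_{i<j}\frac{\vt\big(y_i+y_j+\ga+(1-J_i-J_j)\be\big)}{\vt(y_i+y_j+\ga)}\,.
$$

\begin{Proposition}\label{p3}
There is a nonzero constant $C$, independent of $\la$ and $\zeta$, such that
\begin{multline}\label{pieri2}
\cL^{m,\ga}_\la\Big(P\prod_i\vt(\zeta\pm z_i)\Big)=
C\sum_J\pi_J(y)\,\sigma_J(y,\ga)\\
\times\prod_{i\notin J}\vt(y_i\pm\zeta)\prod_{i\in J}\vt(y_i+\ga\pm\zeta)\;
\cL^{m-1,\ga+\al}_{\la-J}(P)\,.
\end{multline}
Statements \textup{(b)} and \textup{(c)} of Proposition \ref{p1} hold for
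$\cL_\la^{m,\ga}$, with $\mathbf a_\ka$ in place of $\boldsymbol{\ka}$.
\end{Proposition}

\begin{proof}
We follow the proof of Proposition \ref{p1}, for all $m$ and all generic
$\ga$ at once. For $n=1$, \eqref{pieri2} is the evaluation of $L_Y1$ above,
and (b), (c) are clear.

For $n\ge2$, collect on both sides of \eqref{pieri2} the terms containing
${\cL'}^{\,m,\ga+\be}_\ka$, where $\ka\le\bar\la$. As before, we get a sum
over $K$ on the left and a sum over $J$ on the right, and we may treat the
$y_i$ as independent variables. Put $w_k=y_{k,\ka_k}$ and
$$
Y_i=y_i+\ga/2\,,\qquad W_k=w_k+(\ga+\be)/2\,.
$$
Let $\ep_i=1-2J_i$ in the sum over $J$, and $\ep_k=1-2K_k$ in the sum over
$K$. The factors fall into three groups.

First, the computation in Lemma \ref{l1} uses only the telescoping of finite
products. Since $\vt$ is odd, no powers of $t$ now appear. It shows that
$\pi_J(y)\,\phi_{\la-J,\ka}$ and $\pi_K(w+\al K)\,\phi_{\la,\ka+K}$ equal the
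common factor $\phi_{\la\ka}/D^-(y,w)$ times $D^-(Y+\ep\be/2,W)$ and
$D^-(Y,W-\ep\be/2)$, respectively.

Second, the definitions of $G$ and $H$ give
\begin{gather*}
G(u+e\al)=G(u)\,\frac{\vt(u)}{\vt(u+e\be)}\,,\qquad e=0,1\,,\\
H(u+e\al)\,\frac{\vt(u+(e-1)\al+(2-e)\be)}{\vt(u+(e-1)\al+\be)}
=H(u+\al)\,\frac{\vt(u+e\be)}{\vt(u+\be)}\,,\qquad e=0,1,2\,.
\end{gather*}
It follows that
\begin{align*}
\sigma_J(y,\ga)\,S_{\ga+\al}(y-\al J,w)&=
N\,\frac{D^+(Y+\ep\be/2,W)}{\prod_i\vt(2\ep_iY_i)}\,,\\
\sigma_K(w+\al K,\ga+\be-\al)\,S_\ga(y,w+\al K)&=
N\,\frac{D^+(Y,W-\ep\be/2)}{\prod_k\vt(2\ep_kW_k)}\,,
\end{align*}
with the common factor
$$
N=\frac{\prod_k\vt(2W_k)}{\prod_{i<j}\vt(Y_i+Y_j)}
\prod_{k<l}\frac{H(w_k+w_l+\ga+\al)}{\vt(W_k+W_l)}
\prod_{i,k}(G\vt)(y_i+w_k+\ga)\,.
$$

Third, $\omega^{m-1,\ga+\al}_{\la-J,\ka}$ and $\omega^{m,\ga}_{\la,\ka+K}$
equal a common factor times
$$
\prod_{i\in J}\vt(y_i\pm z)\prod_{i\notin J}\vt(y_i+\ga\pm z)
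\quad\textup{and}\quad
\prod_{k\in K}\vt(w_k+\be\pm z)\prod_{k\notin K}\vt(w_k+\ga\pm z)\,,
$$
respectively. Together with the factors containing $\zeta$, these products
give $\prod_iE(\ep_iY_i)$ and $\vt(\zeta\pm z)\prod_kE(\ep_kW_k-\be/2)$.

Thus \eqref{pieri2} reduces to Lemma \ref{l3}. The constant $C$ is the one
for $\cL'$ divided by $-\vt(\ga)$.

The proofs of (b) and (c) carry over, with $\zeta=y_i$ in place of
$z=\br{y_i}$, except for the use of \eqref{deg} at the end of (b). There
$\la_1=\la_2-1\ge0$, and the functional is supported on the $\la_2$ sets
\eqref{bad}. By (i) we may take $m=\la_1$. In every nonzero term
$\nu_2=m+1$. So when (ii) is applied to $z_1$ and $z_2$, each of them has
only one pole, and both poles are at $y_{1m}+\ga$. The factor
$\vt(z_1\pm z_2)$ kills this residue, and so $\cL_\la^{m,\ga}$ vanishes on
$\cT_m$. Now fix one of the sets \eqref{bad}, and let $y_{rj}$ run over the
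extra nodes of the other $m$ sets. The product
$\prod_{r,j}\prod_k\vt(y_{rj}\pm z_k)$ lies in $\cT_m$ and vanishes on those
$m$ sets but not on the chosen one. So the coefficient of the chosen set is
zero.
\end{proof}

\subsection{The expansion}

\begin{Theorem}\label{t5}
For every $P\in\cT_m$, and in particular for $P=\Theta_V$ with $|V|=m$ and
arbitrary $c$, we have
$$
P=\sum_{\la\subset m^n}\frac{\cL^{m,\ga}_\la(P)}{\cL^{m,\ga}_\la(T_\la)}\;T_\la\,.
$$
The denominator equals $T_\la(\mathbf a_\la)$ times the residue at
$\mathbf a_\la$ of the single term of \eqref{rec2} with pattern
$\la^{(k)}_i=\la_i$, taken with $P=1$. It is nonzero.
\end{Theorem}

\begin{proof}
By Proposition \ref{p3} and \eqref{van2}, $\cL_\la^{m,\ga}(T_\mu)=0$ unless
$\mu\subset\la$, and only the point $\mathbf a_\la$ contributes to
$\cL_\la^{m,\ga}(T_\la)$. By (c) for $\cL'$, this point arises in
\eqref{rec2} only from $\nu=\bar\la$ and the simple pole $z=y_1$. Induction on
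$n$ gives the claim about the denominator.

It remains to show that $\cL_\la^{m,\ga}(T_\mu)=0$ unless $\la\subset\mu$.
We use the factorized functions of Cauchy type from \cite{R2},
$$
Q_\mu=\prod_{j=1}^m\prod_{k=1}^n\vt(\zeta_j\pm z_k)\,,\qquad
\zeta_j=y_{\mu'_j+1,j}+\ga\,.
$$
For a partition $\ka\subset m^n$, the condition $\ka\not\subset\mu$ holds
exactly when
\begin{equation}\label{corner}
\ka_i=j\ge1\quad\textup{and}\quad\mu'_j+1=i\quad\textup{for some }i,j\,.
\end{equation}
(Take the least $i$ with $\ka_i>\mu_i$.) So $Q_\mu(\mathbf b_\ka)\ne0$ if and
only if $\ka\subset\mu$. By triangularity, $T_\mu$ is a combination of the
$Q_\nu$ with $\nu\subset\mu$. Hence it suffices to show that
$\cL_\la^{m,\ga}(Q_\mu)=0$ unless $\la\subset\mu$.

Apply \eqref{pieri2} successively with $\zeta=\zeta_1,\dots,\zeta_m$. The
result is a sum over chains of partitions
$\la=\la^0\supset\dots\supset\la^m$, in which each row loses at most one
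square per step. The term of a chain contains the factor
$\cL^{0,\ga+m\al}_{\la^m}(1)$. By (ii) applied to $z_1$, this factor vanishes
unless $\la^m=\emptyset$.

For a chain ending at $\emptyset$, let $\ka_i$ be the step at which row $i$
becomes empty, with $\ka_i=0$ if $\la_i=0$. Then $\ka$ is a partition and
$\la\subset\ka\subset m^n$. If $\ka_i=j\ge1$, step $j$ contributes the factor
$$
\vt\big(y_{i1}+\ga+(j-1)\al\pm\zeta_j\big)=\vt(y_{ij}+\ga\pm\zeta_j)\,.
$$
By \eqref{corner}, one of these factors vanishes unless $\ka\subset\mu$. A
nonzero term therefore has $\la\subset\ka\subset\mu$.
\end{proof}

\end{document}
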